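\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Multilinear spherical maximal functions on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, 42B30}
\keywords{Spherical maximal function, multilinear operators, Hardy spaces}

\begin{document}

\begin{abstract}
We determine all exponents for which the bilinear and trilinear spherical maximal functions on $\R^n$, $n\ge2$, map a product of Hardy spaces $H^{p_j}$, $0<p_j\le\infty$, into $L^p$ or $L^{p,\infty}$. The strong type estimate holds exactly when $\sum_j\min\{1-1/p_j,1/2\}>1/n$, and the weak type estimate holds exactly when this sum is at least $1/n$. For four or more functions the same criterion is valid under an extra hypothesis, which cannot be omitted in general.
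\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. The spherical maximal function of $f$ is
$$Sf(x):=\sup_{t>0}\Big|\int_{\mathbb S^{n-1}}f(x-ty)\,d\sigma(y)\Big|,$$
where $\sigma$ denotes surface measure. It is bounded on $L^p(\R^n)$ if and only if $p>n/(n-1)$, by the theorems of Stein \cite{St76} for $n\ge3$ and Bourgain \cite{Bou} for $n=2$. As this range stays away from $p=1$, the linear operator has no theory on the real Hardy spaces $H^p$, $p\le1$.

The multilinear operator behaves differently. For $m\ge2$ and $\vec f=(f_1,\dots,f_m)$, set
$$\A_t(\vec f)(x):=\int_{\mathbb S^{mn-1}}\prod_{j=1}^mf_j(x-ty_j)\,d\sigma(y_1,\dots,y_m),\qquad \Sph(\vec f):=\sup_{t>0}|\A_t(\vec f)|.$$
We always assume $1/p=1/p_1+\dots+1/p_m$, as scaling requires. The bilinear operator was introduced in \cite{GGIPS}, and the first bounds were improved in \cite{BGHHO,GHH,HHY}; see the survey \cite{Bo}. Jeong and Lee found the optimal range of Lebesgue exponents by slicing the sphere, and Dosidis treated all $m$.

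\begin{known}[\cite{JL,Do}]\label{thmA}
Let $1<p_1,\dots,p_m\le\infty$. Then $\Sph$ maps $L^{p_1}\times\dots\times L^{p_m}$ into $L^p$ if and only if $p>n/(mn-1)$.
\end{known}

The critical exponents $(1/p_1,\dots,1/p_m)$ fill the simplex
$$V:=\Big\{(t_1,\dots,t_m):\ t_j\le1,\ \sum_j(1-t_j)=\frac1n\Big\}.$$

\begin{known}[\cite{JL,Do,BCSS}]\label{thmB}
If $n\ge3$, then $\Sph$ is of restricted weak type on $V$ and of weak type in its relative interior. If $m=n=2$, it is of restricted weak type on $V$ with the two endpoints removed.
\end{known}

The range in Theorem \ref{thmA} reaches the faces $p_j=1$. Two recent results show what fails there. The first also corrects some earlier assertions about these faces.

\begin{known}[\cite{Ve,LLWW}]\label{thmC}
If $1\le p_1,\dots,p_m\le\infty$ and some $p_j=1$, then $\Sph$ does not map $L^{p_1}\times\dots\times L^{p_m}$ into $L^p$. For $m=2$, even the lacunary version of $\Sph$ fails to map $H^1\times H^1$ into $L^{1/2,\infty}$.
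\end{known}

This leaves the question of whether $H^1$ restores the strong type estimate, and of how far below $1$ the exponents can be taken. In other words, one asks for the exact range of the inequalities
\begin{align}
\|\Sph(\vec f)\|_{L^p}&\lesssim\prod_{j=1}^m\|f_j\|_{H^{p_j}},\label{strong}\\
\|\Sph(\vec f)\|_{L^{p,\infty}}&\lesssim\prod_{j=1}^m\|f_j\|_{H^{p_j}},\label{weak}
\end{align}
for Schwartz functions $f_j\in H^{p_j}$, where $H^q=L^q$ for $1<q\le\infty$. The slicing method puts absolute values on the inputs and so cannot exploit their cancellation. To our knowledge, no estimate with some $p_j<1$ was known, nor any valid strong type estimate with an $H^1$ input.

We answer the question completely for $m=2$ and $m=3$. Define
$$\Gamma:=\sum_{j=1}^m\min\Big\{1-\frac1{p_j},\frac12\Big\},\qquad \Theta:=\sum_{j:\,p_j>1}\min\Big\{1-\frac1{p_j},\frac12\Big\}.$$

\begin{theorem}\label{main}
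Let $m,n\ge2$ and $0<p_1,\dots,p_m\le\infty$. If $m\ge4$, suppose also that
\begin{equation}\label{extra}
\min_jp_j\ge1\qquad\text{or}\qquad\Theta\le1.
\end{equation}
Then
\begin{enumerate}
\item[(i)] the strong type estimate \eqref{strong} holds if and only if $\Gamma>1/n$;
\item[(ii)] the weak type estimate \eqref{weak} holds if and only if $\Gamma\ge1/n$.
\end{enumerate}
\end{theorem}

Note that \eqref{extra} is automatic when $m\le3$. Written out, the condition $\Gamma>1/n$ reads
\begin{align*}
m=2:&\qquad\frac1{p_1},\frac1{p_2}<\frac32-\frac1n,\qquad\frac1p<2-\frac1n;\\
m=3:&\qquad\frac1{p_j}<2-\frac1n,\qquad\frac1{p_i}+\frac1{p_j}<\frac52-\frac1n\ \ (i\ne j),\qquad\frac1p<3-\frac1n.
\end{align*}
See Figure \ref{fig}. The new content of Theorem \ref{main} is the case $\min_jp_j\le1$. For example, when $n\ge3$ the bilinear operator maps $H^1\times L^q$ into $L^p$ for all $q>n/(n-1)$, in contrast with Theorem \ref{thmC}, and it accepts $H^{p_1}$ inputs for $p_1>2n/(3n-2)$. In the plane it has no strong type estimate with an $H^1$ input, but it maps $H^1\times L^2$ into $L^{2/3,\infty}$. This is an endpoint omitted in Theorem \ref{thmB}.

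The necessity statements hold without \eqref{extra}. We do not determine the range when $m\ge4$ and \eqref{extra} fails. The appendix shows that $\Gamma>1/n$ is then not sufficient in general, already for $m=4$.

\begin{figure}[h]
\begin{tikzpicture}[scale=2.7]
\fill[gray!15] (0,0)--(1.25,0)--(1.25,.5)--(.5,1.25)--(0,1.25)--cycle;
\fill[gray!45] (0,0)--(1,0)--(1,.75)--(.75,1)--(0,1)--cycle;
\draw[very thick] (1.25,0)--(1.25,.5)--(.5,1.25)--(0,1.25);
\draw[->] (0,0)--(1.5,0) node[right]{\tiny$1/p_1$};
\draw[->] (0,0)--(0,1.45) node[left]{\tiny$1/p_2$};
\node[below] at (1,0){\tiny$1$};
\node[left] at (0,1){\tiny$1$};
\node[right] at (1.25,.5){\tiny$(\frac32-\frac1n,\frac12)$};
\node[above right] at (.5,1.25){\tiny$(\frac12,\frac32-\frac1n)$};
\end{tikzpicture}
\caption{The bilinear range for $n=4$. The dark region is that of Theorem \ref{thmA}. On the thick line the weak type estimate holds and the strong type estimate fails.}\label{fig}
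\end{figure}

The proof starts from Fourier inversion in the variable $t^2$, which writes $\A_t$ as an integral of products of linear operators with kernels $e^{i\tau|y|^2}$. This device is familiar from the circle method; see \cite{MSW}. It retains the cancellation of each input. We then decompose a single input into atoms and bound the others by maximal functions, so that H\"older's inequality applies. The remaining critical exponents are reached by interpolation with $p$ held fixed. These two steps are used for multilinear multipliers by Lee and Park \cite{LP}. The passage from atoms to functions relies on a lemma of Grafakos and Kalton \cite{GK} and, at the critical exponents, on a variant of the summation argument of Stein, Taibleson and Weiss \cite{STW}. The planar endpoint $H^1\times L^2$ needs a separate argument, in which the atoms are grouped by scale as in Christ's work \cite{Ch}.

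\subsection*{Notation}
Cubes have sides parallel to the axes. For a cube $Q$, $\ell(Q)$ is its side-length and $cQ$ its concentric dilate. The indicator function of $E$ is $\chi_E$. We write $\|F\|_{r,X}$ for the $L^r$ norm of $F$ with respect to normalized Lebesgue measure on $X$. For $q>1$, $q'$ is the conjugate exponent, and $q':=\infty$ for $q\le1$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Implicit constants may depend on $m$, $n$ and the exponents.

\section{Preliminaries}

\subsection{Hardy spaces}
Let $f^*(x)$ be the supremum of $|\int f\varphi|$ over smooth $\varphi$ that are supported in a cube $Q\ni x$ and satisfy $|\partial^\alpha\varphi|\le\ell(Q)^{-n-|\alpha|}$ for $|\alpha|\le N_0$. For $N_0$ large, $\|f^*\|_{L^q}\sim\|f\|_{H^q}$ for each exponent $0<q\le\infty$ under consideration. Moreover, $|f|\lesssim f^*$ for continuous $f$.

Fix a large integer $N\ge n$. If $0<q<\infty$, every $f\in H^q$ can be written as $f=\sum_ia_i$ in the sense of distributions, where, for some cubes $Q_i$ and numbers $c_i>0$,
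\begin{equation}\label{atom}
\supp a_i\subset Q_i,\qquad|a_i|\le c_i,\qquad\int x^\alpha a_i(x)\,dx=0\quad(|\alpha|\le N),
\end{equation}
and
\begin{equation}\label{analysis}
\Big\|\Big(\sum_ic_i^\rho\chi_{Q_i}\Big)^{1/\rho}\Big\|_{L^q}\lesssim_\rho\|f\|_{H^q}\qquad\text{for every }\rho>0.
\end{equation}
Indeed, in the standard construction \cite[Chapter III]{St93}, $Q_i$ is a fixed dilate of a Whitney cube of a set $\{f^*>2^v\}$ and $c_i\sim2^v$. Hence \eqref{analysis} follows from the Fefferman--Stein vector-valued maximal inequality. Conversely, \eqref{atom} implies
\begin{equation}\label{synthesis}
\Big\|\sum_ia_i\Big\|_{H^q}\lesssim\Big\|\sum_ic_i\chi_{Q_i}\Big\|_{L^q}.
\end{equation}
See \cite{ST,Sa} for both statements in the full range $0<q<\infty$.

\subsection{Maximal inequalities}
Let $\M$ be the uncentered Hardy--Littlewood maximal operator over cubes and $\M_rf:=(\M|f|^r)^{1/r}$. It is bounded on $L^q$ for $q>r$ and maps $L^r$ into $L^{r,\infty}$. We use H\"older's inequality for weak Lebesgue spaces without comment.

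If $0<p\le1$ and $b_\nu\ge0$ is supported in a cube $P_\nu$, then \cite[Lemma 2.1]{GK} gives
\begin{equation}\label{GK}
\Big\|\sum_\nu b_\nu\Big\|_{L^p}\lesssim\Big\|\sum_\nu\|b_\nu\|_{1,P_\nu}\chi_{P_\nu}\Big\|_{L^p}.
\end{equation}
(Dilating the cubes on the right by a fixed factor gives an equivalent quantity.) We also need the slicing inequality of \cite{JL,Do},
\begin{equation}\label{slice}
\Sph(f_1,\dots,f_m)\lesssim\Sph(f_1,\dots,f_{m-1})\,\M f_m,
\end{equation}
where $\Sph=S$ for one function. It follows from the identity
$$\A_t(\vec f)(x)=\int_{|y|<1}f_m(x-ty)\,\A_{t\sqrt{1-|y|^2}}(f_1,\dots,f_{m-1})(x)\,(1-|y|^2)^{\frac{(m-1)n}2-1}dy.$$

\subsection{Factorization of the spherical means}
Fix a smooth radial function $0\le\eta\le1$ that equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. For $k\in\Z$ and $\tau\in\R$, let
$$T_{k,\tau}f(x):=\int_{\R^n}e^{i\tau|y|^2}\eta(y)f(x-2^ky)\,dy.$$
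Polar coordinates in $\R^{mn}$ give $\prod_jT_{k,\tau}f_j(x)=\int e^{i\tau s}F(s)\,ds$. Here $F$ is continuous and compactly supported, and $F(s)=\frac12s^{mn/2-1}\A_{2^k\sqrt s}(\vec f)(x)$ for $1\le s\le4$. By Fourier inversion,
\begin{equation}\label{factor}
\Sph(\vec f)(x)\lesssim\sup_{k\in\Z}\int_\R\prod_{j=1}^m|T_{k,\tau}f_j(x)|\,d\tau.
\end{equation}
We split the $\tau$-axis into $I_0:=[-1,1]$ and $I_l:=\{2^{l-1}<|\tau|\le2^l\}$, $l\ge1$.

Lower bounds will come from the similar identity
\begin{equation}\label{gauss}
\prod_{j=1}^m\int_{\R^n}e^{-z|x-w|^2}f_j(w)\,dw=\int_0^\infty e^{-zt^2}\A_t(\vec f)(x)\,t^{mn-1}dt,\qquad\operatorname{Re}z>0.
\end{equation}

\section{Proof of Theorem \ref{main}: Reduction and interpolation}

We deduce the theorem from three propositions.

\begin{proposition}\label{prop1}
Suppose that $p_1\le1$ and $\Theta\le1$.
\begin{enumerate}
\item[(i)] If $\Gamma>1/n$, then \eqref{strong} holds.
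\item[(ii)] If $\Gamma=1/n$ and $p_1<1$, then \eqref{weak} holds.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop2}
If $m=n=2$, then $\|\Sph(f,g)\|_{L^{2/3,\infty}}\lesssim\|f\|_{H^1}\|g\|_{L^2}$.
\end{proposition}

\begin{proposition}\label{prop3}
For all $m,n\ge2$, \eqref{strong} fails if $\Gamma\le1/n$, and \eqref{weak} fails if $\Gamma<1/n$.
\end{proposition}

They are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}. We also use the following lemma, whose proof is the method of Calder\'on and Torchinsky \cite{CT}.

\begin{lemma}\label{interp}
Suppose that \eqref{weak} holds for two tuples $(p_j^0)$ and $(p_j^1)$ of finite exponents with the same $p$. Then it holds for $1/p_j=(1-\theta)/p_j^0+\theta/p_j^1$, $0<\theta<1$.
\end{lemma}

\begin{proof}
Let $\|f_j\|_{H^{p_j}}=1$ and write $f_j=\sum_ia_{j,i}$ as in \eqref{atom} and \eqref{analysis}. Let $\varphi_\epsilon$ be a smooth compactly supported mollifier. For $0\le\operatorname{Re}z\le1$, put
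$$f_j^z:=\varphi_\epsilon*\sum_{i\le L}c_{j,i}^{\rho_j(z)-1}a_{j,i},\qquad\rho_j(z):=p_j\Big(\frac{1-z}{p_j^0}+\frac z{p_j^1}\Big).$$
Convolution with $\varphi_\epsilon$ is bounded on each Hardy space, uniformly in $\epsilon$. If $\operatorname{Re}z=\iota\in\{0,1\}$, then \eqref{synthesis} and \eqref{analysis} with $\rho=p_j/p_j^\iota$ therefore give $\|f_j^z\|_{H^{p_j^\iota}}\lesssim1$.

Let $E$ be a bounded measurable set, and let $t(x)>0$ be measurable with finitely many values. The function
$$z\longmapsto\int_E|\A_{t(x)}(f_1^z,\dots,f_m^z)(x)|^{p/2}dx$$
is continuous, bounded and subharmonic on the strip. By the hypothesis and Kolmogorov's inequality it is $\lesssim|E|^{1/2}$ on the boundary, and hence also at $z=\theta$. Letting $L\to\infty$ and then $\epsilon\to0$, we have $f_j^\theta\to f_j$ locally uniformly. Taking the supremum over $t(\cdot)$ gives $\int_E\Sph(\vec f)^{p/2}\lesssim|E|^{1/2}$. Choosing $E\subset\{\Sph(\vec f)>\alpha\}$ yields $|E|\lesssim\alpha^{-p}$.
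\end{proof}

Proposition \ref{prop3} gives the necessity in Theorem \ref{main}. For the sufficiency we may assume $p_1=\min_jp_j$.

\subsection{Proof of \eqref{strong} when $\Gamma>1/n$}
If $p_1>1$, then $\sum_j(1-1/p_j)\ge\Gamma>1/n$ and Theorem \ref{thmA} applies. If $p_1\le1$ and $\Theta\le1$, we use Proposition \ref{prop1}(i).

In the remaining case, $p_1=1$ and $\Gamma=\Theta>1$. We remove inputs with $p_j>1$ one at a time, by \eqref{slice} and H\"older's inequality. Each removal lowers $\Theta$ by at most $1/2$, so we arrive at a tuple with $1/2<\Gamma=\Theta\le1$. Proposition \ref{prop1}(i) applies to it.

\subsection{Proof of \eqref{weak} when $\Gamma=1/n$}
If $p_1<1$, this is Proposition \ref{prop1}(ii). Assume that all $p_j\ge1$. If some $p_j>2$, then necessarily $n=2$ and all other exponents equal $1$. The estimate then follows by iterating \eqref{slice} and using Bourgain's theorem.

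Otherwise $(1/p_1,\dots,1/p_m)\in V$. Since $p$ is constant on $V$, Lemma \ref{interp} reduces matters to the vertices of $V$. By \eqref{slice} and the weak type $(1,1)$ of $\M$, it suffices to treat
$$m=2,\qquad(1/p_1,1/p_2)=(1,1-1/n).$$
For $n=2$ this is Proposition \ref{prop2}. For $n\ge3$ the point lies on the segment joining $(\frac32-\frac1n,\frac12)$ and $(\frac12,\frac32-\frac1n)$. Proposition \ref{prop1}(ii) holds at both ends, and Lemma \ref{interp} completes the proof.

\section{Auxiliary lemmas}

\begin{lemma}\label{L2}
For $f\in L^2(\R^n)$ and $l\ge0$,
\begin{align}
\|T_{k,\tau}f\|_{L^2}&\lesssim(1+|\tau|)^{-n/2}\|f\|_{L^2},\label{L2a}\\
\Big\|\sup_k\|T_{k,\tau}f\|_{2,I_l}\Big\|_{L^2}&\lesssim(1+l)^{1/2}2^{-ln/2}\|f\|_{L^2}.\label{L2b}
\end{align}
\end{lemma}

\begin{proof}
The multiplier of $T_{k,\tau}$ is $\mu_\tau(2^k\xi)$, where $\mu_\tau$ is the Fourier transform of $e^{i\tau|y|^2}\eta(y)$. The Fourier transform of $e^{i\tau|y|^2}$ has modulus $(\pi/|\tau|)^{n/2}$, and $\widehat\eta\in L^1$. For $|\xi|\ge12(1+|\tau|)$ we may integrate by parts. Thus
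$$|\mu_\tau(\xi)|\lesssim(1+|\tau|+|\xi|)^{-n/2},$$
which proves \eqref{L2a}.

For $\tau\in I_l$, write $\mu_\tau(\xi)=\mu_\tau(0)e^{-|\xi|^2}+\widetilde\mu_\tau(\xi)$. The first term contributes $O(2^{-ln/2}\M f)$. Since $|\nabla\mu_\tau|\lesssim1$, the second satisfies $|\widetilde\mu_\tau(\xi)|\lesssim\min\{|\xi|,2^{-ln/2},|\xi|^{-n/2}\}$. Hence $\sum_k|\widetilde\mu_\tau(2^k\xi)|^2\lesssim(1+l)2^{-ln}$, and Plancherel's theorem gives \eqref{L2b}.
\end{proof}

The next lemma covers exponents on both sides of $1$ with the same power of $2^l$.

\begin{lemma}\label{local}
Let $f$ be a Schwartz function, $Q$ a cube and $l\ge0$.
\begin{enumerate}
\item[(i)] If $0<q\le2$ and $\ell(Q)=7\cdot2^k$, then
$$\|T_{k,\tau}f(x)\|_{q',Q\times I_l}\lesssim2^{l(n/q-n)}\inf_Q\M_qf^*.$$
\item[(ii)] If $0<q<2$ and $q<r<q'$, then
$$\Big\|\sup_{2^k\le\ell(Q)}\|T_{k,\tau}f\|_{q',I_l}\Big\|_{r,Q}\lesssim(1+l)2^{l(n/q-n)}\inf_Q\M_rf^*.$$
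\end{enumerate}
\end{lemma}

\begin{proof}
First let $q\le1$ and $\tau\in I_l$. Split the kernel of $T_{k,\tau}$ by a smooth partition of unity adapted to the dyadic cubes $P$ of side-length $2^{k-l}$. At this scale the oscillating factor is a normalized smooth function, so the piece associated with $P$ contributes $O(2^{-ln}\inf_Pf^*)$. Only cubes $P\subset B:=B(x,C2^k)$ occur. Using $\ell^q\subset\ell^1$, we obtain
\begin{equation}\label{pointwise}
|T_{k,\tau}f(x)|\lesssim2^{-ln}\Big(\sum_{P\subset B}\inf_P(f^*)^q\Big)^{1/q}\lesssim2^{l(n/q-n)}\|f^*\|_{q,B}.
\end{equation}
This proves (i). It also bounds the supremum in (ii) by $C2^{l(n/q-n)}\M_q(f^*\chi_{CQ})$ on $Q$, and (ii) follows because $r>q$.

Now let $q>1$. In both statements we may replace $f$ by $f\chi_{7Q}$. Interpolating \eqref{L2a} with $\|T_{k,\tau}f\|_{L^\infty}\le2^{-kn}\|f\|_{L^1}$ gives
$$\|T_{k,\tau}f\|_{L^{q'}}\lesssim2^{-kn(1/q-1/q')}2^{-ln/q'}\|f\|_{L^q},\qquad\tau\in I_l.$$
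This is (i), as $-n/q'=n/q-n$.

For (ii), note that $\sup_{k,\tau}|T_{k,\tau}f|\lesssim\M f$ is bounded on $L^v$ for $1<v<\infty$. We interpolate this bound with \eqref{L2b}, giving the latter the weight $2/q'$, by the Riesz--Thorin theorem for mixed norms \cite{BP}. The result is
$$\Big\|\sup_k\|T_{k,\tau}f\|_{q',I_l}\Big\|_{L^r}\lesssim(1+l)2^{-ln/q'}\|f\|_{L^r},\qquad\frac1r=\frac1{q'}+\Big(1-\frac2{q'}\Big)\frac1v.$$
As $v$ varies, $r$ takes every value in $(q,q')$.
\end{proof}

\begin{lemma}\label{atomlemma}
Let $a_i$ satisfy \eqref{atom}, and put $R:=2^k/\ell(Q_i)$. If $R<1$, then $|T_{k,\tau}a_i|\lesssim c_i\chi_{7Q_i}$. If $R\ge1$ and $\tau\in I_l$, then
$$|T_{k,\tau}a_i|\lesssim c_iR^{-n}\min\{1,2^l/R\}^N\chi_{7RQ_i}.$$
\end{lemma}

\begin{proof}
The kernel of $T_{k,\tau}$ is supported in $B(0,3\cdot2^k)$ and bounded by $2^{-kn}$. This gives everything except the factor $(2^l/R)^N$. For that factor, subtract from the kernel its Taylor polynomial of degree $N-1$ at the center of $Q_i$. The derivatives of order $N$ are $O(2^{-kn}2^{(l-k)N})$.
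\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec1}

\subsection{Reduction}
Normalize $\|f_j\|_{H^{p_j}}=1$ and let $1/\varrho:=\sum_{j\ge2}1/p_j$. Note that $p\le p_1\le1$. Write $f_1=\sum_ia_i$ as in \eqref{atom} and \eqref{analysis}. In particular,
\begin{equation}\label{coeff}
\sum_ic_i^{p_1}|Q_i|\lesssim1.
\end{equation}
Define
$$b_{i,k}(x):=\int_\R|T_{k,\tau}a_i(x)|\prod_{j=2}^m|T_{k,\tau}f_j(x)|\,d\tau.$$
The kernel of $T_{k,\tau}$ is a test function, so $T_{k,\tau}f_1=\sum_iT_{k,\tau}a_i$ pointwise. By \eqref{factor}, $\Sph(\vec f)\lesssim\II+\JJ$, where
$$\II:=\sum_i\sup_{2^k<\ell(Q_i)}b_{i,k},\qquad\JJ:=\sum_i\sum_{2^k\ge\ell(Q_i)}b_{i,k}.$$

We will use auxiliary exponents $0<q_j\le\min\{p_j,2\}$, $2\le j\le m$, and put
$$\beta:=n\sum_{j\ge2}\Big(1-\frac1{q_j}\Big).$$
The hypothesis $\Theta\le1$ ensures that
\begin{equation}\label{holder}
\sum_{j\ge2}\frac1{q_j'}\le1,
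\end{equation}
and so $\beta\le n$. For the choice $q_j=\min\{p_j,2\}$, the value of $\beta$ is
\begin{equation}\label{beta0}
\beta_0=n\Gamma+\frac n{p_1}-n.
\end{equation}
In both parts of the proposition, $\beta_0>1$.

\subsection{Estimate for $\II$}
We show that $\|\II\|_{L^p}\lesssim1$ in both parts. Take $q_j<\min\{p_j,2\}$ so close to this bound that $\beta>1$. Next choose $r_j$ with
$$q_j<r_j<\min\{p_j,q_j'\},\qquad\sum_{j\ge2}\frac1{r_j}\le\frac1p.$$
This is possible. Since $\Theta\le1$, at most two of the $p_j$ exceed $2$, and for these we take $r_j>2$. For the others we take $r_j$ close to $p_j$. Then $\sum_{j\ge2}(1/r_j-1/p_j)<1\le1/p_1$.

By Lemma \ref{atomlemma} and \eqref{holder},
$$\sup_{2^k<\ell(Q_i)}b_{i,k}\lesssim c_i\chi_{7Q_i}\sum_{l\ge0}2^l\prod_{j\ge2}\ \sup_{2^k<\ell(Q_i)}\|T_{k,\tau}f_j\|_{q_j',I_l}.$$
Let $v:=\prod_{j\ge2}\M_{r_j}f_j^*$, so that $\|v\|_{L^\varrho}\lesssim1$. The $p$-triangle inequality, H\"older's inequality on $7Q_i$ and Lemma \ref{local}(ii) give
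$$\int\sup_{2^k<\ell(Q_i)}b_{i,k}^p\lesssim c_i^p|Q_i|\inf_{7Q_i}v^p\sum_{l\ge0}\big((1+l)^m2^{l(1-\beta)}\big)^p\lesssim c_i^p\int_{Q_i}v^p.$$
Summing in $i$ and applying \eqref{analysis} with $\rho=p$, we get
$$\|\II\|_{L^p}\lesssim\Big\|\Big(\sum_ic_i^p\chi_{Q_i}\Big)^{1/p}\Big\|_{L^{p_1}}\|v\|_{L^\varrho}\lesssim1.$$

\subsection{Estimate for $\JJ$ when $\Gamma>1/n$}
For $2^k\ge\ell(Q_i)$, let $R_{i,k}:=2^k/\ell(Q_i)$ and $Q_{i,k}:=7R_{i,k}Q_i$. Then $b_{i,k}$ is supported in $Q_{i,k}$. Put $u:=\prod_{j\ge2}\M_{q_j}f_j^*$. For any choice of the $q_j$ with $\beta>1$, Lemma \ref{atomlemma}, \eqref{holder} and Lemma \ref{local}(i) yield
\begin{equation}\label{key}
\begin{aligned}
\|b_{i,k}\|_{1,Q_{i,k}}&\lesssim c_iR_{i,k}^{-n}\sum_{l\ge0}2^{l(1-\beta)}\min\{1,2^l/R_{i,k}\}^N\inf_{Q_{i,k}}u\\
&\lesssim c_iR_{i,k}^{-\gamma}\inf_{Q_{i,k}}u,\qquad\gamma:=n-1+\beta.
\end{aligned}
\end{equation}
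The series is dominated by the terms with $2^l\sim R_{i,k}$, because $1<\beta<N+1$.

Suppose $\Gamma>1/n$. By \eqref{beta0} we can take $q_j<\min\{p_j,2\}$ with $\gamma>n/p_1$. Then $\|u\|_{L^\varrho}\lesssim1$, and \eqref{GK}, \eqref{key} and \eqref{coeff} give
$$\|\JJ\|_{L^p}\lesssim\Big\|u\sum_{i,k}c_iR_{i,k}^{-\gamma}\chi_{Q_{i,k}}\Big\|_{L^p}\lesssim\Big(\sum_ic_i^{p_1}|Q_i|\sum_kR_{i,k}^{n-\gamma p_1}\Big)^{1/p_1}\lesssim1.$$
This proves (i).

\subsection{Estimate for $\JJ$ when $\Gamma=1/n$}
Now take $q_j=\min\{p_j,2\}$. Then $\gamma=n/p_1$ and $\|u\|_{L^{\varrho,\infty}}\lesssim1$. Given $\alpha>0$, set
$$h:=\alpha^{p/p_1},\qquad A:=C\alpha^{p/\varrho}.$$
For $C$ large we have $|\{u>A\}|\lesssim\alpha^{-p}$, also when $\varrho=\infty$.

For fixed $i$, the numbers $d_{i,k}:=c_iR_{i,k}^{-n/p_1}$ decrease geometrically in $k$, and $d_{i,k}^{p_1}|Q_{i,k}|\sim c_i^{p_1}|Q_i|$. Since $p_1<1$, summing geometric series and using \eqref{coeff} gives
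$$\sum_{d_{i,k}>h}|Q_{i,k}|\lesssim h^{-p_1}=\alpha^{-p},\qquad\sum_{d_{i,k}\le h}d_{i,k}|Q_{i,k}|\lesssim h^{1-p_1}.$$
Let $E$ be the union of $\{u>A\}$ and the cubes $Q_{i,k}$ with $d_{i,k}>h$. Then $|E|\lesssim\alpha^{-p}$. A cube $Q_{i,k}$ that meets $E^c$ has $d_{i,k}\le h$ and $\inf_{Q_{i,k}}u\le A$. Hence, by \eqref{key},
$$\int_{E^c}\JJ\lesssim Ah^{1-p_1}\sim\alpha^{1-p}.$$
Chebyshev's inequality gives $|\{\JJ>\alpha\}|\lesssim\alpha^{-p}$, which proves (ii).

\section{Proof of Proposition \ref{prop2}}\label{sec2}

Throughout this section $m=n=2$. The last summation in Section \ref{sec1} diverges for $p_1=1$. To replace it, we show that small atoms which are evenly spread produce an additional gain.

Define $\Phi_xg(s):=\int_{\mathbb S^1}g(x-\sqrt s\,\omega)\,d\sigma(\omega)$ for $s>0$, and $\Phi_xg(s):=0$ for $s\le0$. In polar coordinates,
\begin{equation}\label{conv}
\A_t(f,g)(x)=\frac1{2t^2}\int_\R\Phi_xf(s)\,\Phi_xg(t^2-s)\,ds=\frac1{t^2}\int_{\R^2}f(x-y)\,\Phi_xg(t^2-|y|^2)\,dy.
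\end{equation}
For bounded Borel $g$ this is defined for all $f\in L^1$ and is continuous in $f$, so atomic decompositions can be inserted term by term. It also shows that
\begin{equation}\label{bounded}
\Sph(f,g)\lesssim\|f\|_{L^\infty}\M g.
\end{equation}

\subsection{An estimate at a single scale}

\begin{lemma}\label{gain}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, $h>0$ and $f=\sum_ia_i$, where the $a_i$ satisfy \eqref{atom} and $\ell(Q_i)\le\delta$. Put $w_i:=c_i|Q_i|$ and $W:=\sum_iw_i<\infty$. Suppose that
\begin{equation}\label{spread}
\sum_{i:\,Q_i\cap B\ne\emptyset}w_i\le h\delta^2\qquad\text{for every disc $B$ of radius $\delta$}.
\end{equation}
Then, for every bounded Borel function $g\in L^2$,
$$\Big\|\sup_{1\le t\le2}|\A_t(f,g)|\Big\|_{L^2}^2\lesssim\delta\log(1/\delta)\,hW\|g\|_{L^2}^2.$$
\end{lemma}

\begin{proof}
Fix $x$ and $t\in[1,2]$. Only atoms with $D_i:=\dist(x,Q_i)\le2$ contribute. The function $s\mapsto\Phi_xa_i(t^2-s)$ has integral zero. It is supported in
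$$J_i:=\big[t^2-(D_i+\sqrt2\,\ell(Q_i))^2,\ t^2-D_i^2\big],\qquad|J_i|\sim\ell(Q_i)\big(D_i+\ell(Q_i)\big).$$
It is bounded by $Cc_i\ell(Q_i)/(D_i+\ell(Q_i))\sim w_i/|J_i|$. Thus \eqref{conv} gives
\begin{equation}\label{osc}
|\A_t(f,g)(x)|\lesssim\sum_iw_iO_i,\qquad O_i^2:=\frac1{|J_i|^2}\iint_{J_i\times J_i}|\Phi_xg(s)-\Phi_xg(s')|^2\,ds\,ds'.
\end{equation}

Fix $C_1\ge1$ such that $|J_i|\le C_1\delta$, and let $K_\nu:=[\nu C_1\delta,(\nu+2)C_1\delta]$ for $\nu\in\Z$. Assign each $i$ to one class $\nu$ with $J_i\subset K_\nu$, and let $W_\nu$ be the sum of the $w_i$ in that class. The cubes of one class lie in $\{y:t^2-|x-y|^2\in K_\nu\}$. This is an annulus or a disc of bounded radius and area $O(\delta)$, so it is covered by $O(1/\delta)$ discs of radius $\delta$. By \eqref{spread},
\begin{equation}\label{annulus}
W_\nu\lesssim h\delta.
\end{equation}
The classes $\nu\le-2$ contribute nothing to \eqref{osc}.

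\smallskip
\emph{The classes $\nu\ge2$.} Let
$$\mathcal E(x)^2:=\int_\delta^8\int_{s/2}^{2s}\frac{|\Phi_xg(s)-\Phi_xg(s')|^2}{|s-s'|^2}\,ds'\,ds,$$
and let $\mathcal E_\nu^2$ be the integral of the same function over $K_\nu\times K_\nu$. Then $O_i\le\mathcal E_\nu$ in class $\nu$. If $\delta_0$ is small, the sum of $\mathcal E_\nu^2$ over the nonempty classes is $\lesssim\mathcal E(x)^2$. By the Cauchy--Schwarz inequality and \eqref{annulus}, these classes contribute at most
$$\sum_{\nu\ge2}W_\nu\mathcal E_\nu\lesssim(h\delta W)^{1/2}\mathcal E(x).$$

The map $g\mapsto\Phi_{(\cdot)}g(s)$ has the Fourier multiplier $2\pi\mathsf J_0(\sqrt s|\xi|)$, where $\mathsf J_0$ is the Bessel function. Put $\Lambda:=1+\sqrt s|\xi|$. Since $|\mathsf J_0(r)|+|\mathsf J_0'(r)|\lesssim(1+r)^{-1/2}$,
$$\int_{s/2}^{2s}\frac{|\mathsf J_0(\sqrt s|\xi|)-\mathsf J_0(\sqrt{s'}|\xi|)|^2}{|s-s'|^2}\,ds'\lesssim\int_\R\min\Big\{\frac1{\Lambda|s-s'|^2},\frac\Lambda{s^2}\Big\}ds'\lesssim\frac1s.$$
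Plancherel's theorem now gives $\|\mathcal E\|_{L^2}^2\lesssim\log(1/\delta)\|g\|_{L^2}^2$, as required.

\smallskip
\emph{The classes $|\nu|\le1$.} Here $D_i\sim1$ if $\delta_0$ is small, so $|J_i|\sim\ell(Q_i)$. Let $\psi_x(s):=\eta(\sqrt s\,e_1)\Phi_xg(s)$ for $s>0$, extended by zero. It agrees with $\Phi_xg$ on $(-\infty,4]\supset J_i$. Hence $O_i\lesssim\omega_i(x)$, where
$$\omega_i(x)^2:=\frac1{\ell(Q_i)^2}\int_{|r|\le C\ell(Q_i)}\|\psi_x(\cdot+r)-\psi_x\|_{L^2(\R)}^2\,dr.$$
We have $\int e^{i\tau s}\psi_x(s)\,ds=2T_{0,\tau}g(x)$. By Plancherel's theorem in $s$ and \eqref{L2a},
$$\int_{\R^2}\|\psi_x(\cdot+r)-\psi_x\|_{L^2(\R)}^2\,dx\lesssim\|g\|_{L^2}^2\int_\R\frac{|e^{i\tau r}-1|^2}{\tau^2}\,d\tau\lesssim|r|\,\|g\|_{L^2}^2.$$
So $\|\omega_i\|_{L^2}\lesssim\|g\|_{L^2}$ for every $i$. By the Cauchy--Schwarz inequality and \eqref{annulus}, these three classes contribute at most
$$C(h\delta)^{1/2}\Big(\sum_iw_i\,\omega_i(x)^2\Big)^{1/2},$$
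where the sum runs over all atoms. This does not depend on $t$, and its squared $L^2$ norm is $\lesssim h\delta W\|g\|_{L^2}^2$.
\end{proof}

\subsection{The Calder\'on--Zygmund argument}
Let $\|f\|_{H^1}=\|g\|_{L^2}=1$ and write $f=\sum_ia_i$ as in \eqref{atom} and \eqref{analysis}. Put $\mu:=\sum_ic_i\chi_{Q_i}$, so that $\|\mu\|_{L^1}=\sum_iw_i\lesssim1$. Given $\alpha>0$, let
$$h:=\alpha^{2/3},\qquad A:=\alpha^{1/3},\qquad\Omega:=\{\M\mu>h\},$$
$$E:=\{\M\chi_\Omega>c_0\}\cup\{\M_2g>A\},$$
where $c_0$ is a small absolute constant. Then $|E|\lesssim\alpha^{-2/3}$.

Call $i$ good if $\dist(Q_i,\Omega^c)\le\ell(Q_i)$. Consider finitely many good cubes containing a point $x$, and let $\ell_0$ be their smallest side-length. The cube of side-length $10\ell_0$ centered at $x$ meets $\Omega^c$, and it intersects each of these cubes in measure at least $\ell_0^2$. So the sum of their $c_i$ is at most $100h$. Thus the sum $f^{\mathrm{good}}$ of the good atoms is bounded by $100h$, and \eqref{bounded} gives
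\begin{equation}\label{good}
\Sph(f^{\mathrm{good}},g)\lesssim hA=\alpha\qquad\text{on }E^c.
\end{equation}

For $v\in\Z$, let $\mathcal B_v$ be the set of the remaining indices with $2^{v-1}<\dist(Q_i,\Omega^c)\le2^v$, and let $F_v:=\sum_{i\in\mathcal B_v}a_i$. For $i\in\mathcal B_v$ we have $\ell(Q_i)\le2^v$. The cubes of $\mathcal B_v$ that meet a given disc of radius $2^v$ lie in a single cube of side-length $C2^v$ which meets $\Omega^c$. Hence the sum of their $w_i$ is $\lesssim h4^v$.

Fix $j_0\ge1$ with $2^{-j_0}\le\delta_0$. For $i\in\mathcal B_v$, the $2^{v-1}$-neighborhood of $Q_i$ is contained in $\Omega$. If $c_0$ is small enough, it follows that $\dist(x,Q_i)>2^{v+j_0+1}$ for all $x\in E^c$. With $\Sph_k:=\sup_{2^k\le t\le2^{k+1}}|\A_t|$, we therefore have
\begin{equation}\label{bad}
\Sph(f-f^{\mathrm{good}},g)\le\sum_{j\ge j_0}\Big(\sum_{k\in\Z}\Sph_k(F_{k-j},g)^2\Big)^{1/2}\qquad\text{on }E^c.
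\end{equation}

Let $P$ be a dyadic cube of side-length $2^k$ that meets $E^c$. Then $\|g\|_{2,5P}\le A$. On $P$, the function $\Sph_k(F_{k-j},g)$ depends only on $g\chi_{5P}$ and on the atoms meeting $5P$. Rescaling Lemma \ref{gain}, with $\delta=2^{-j}$, gives
$$\int_P\Sph_k(F_{k-j},g)^2\lesssim j2^{-j}hA^2\sum_{i\in\mathcal B_{k-j}:\,Q_i\cap5P\ne\emptyset}w_i.$$
For fixed $j$, each $i$ occurs for one value of $k$ and for boundedly many $P$. Summing over $P$ and $k$, and then using \eqref{bad}, we obtain
$$\|\Sph(f-f^{\mathrm{good}},g)\|_{L^2(E^c)}\lesssim\sum_{j\ge j_0}(j2^{-j}hA^2)^{1/2}\lesssim\alpha^{2/3}.$$
Together with \eqref{good} and Chebyshev's inequality, this shows that $|\{\Sph(f,g)>C\alpha\}|\lesssim\alpha^{-2/3}$.

\section{Proof of Proposition \ref{prop3}}\label{sec3}

Suppose $\Gamma\le1/n$. The set $J:=\{j:p_j<2\}$ is nonempty, since otherwise $\Gamma=m/2$. Let $\nu$ be its cardinality. Fix a nonzero $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$, and put $a:=\Delta^N\phi$. For $N$ large, $a$ belongs to every $H^{p_j}$. For large $R$ define
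$$f_j:=a\quad(j\in J),\qquad f_j(w):=(1+|w|^2)^{-n/(2p_j)}\eta(w/R)\quad(j\notin J).$$
Then
\begin{equation}\label{inputs}
\prod_j\|f_j\|_{H^{p_j}}\lesssim(\log R)^{\sum_{j\notin J}1/p_j}.
\end{equation}

Let $C\le|x|\le R$ with $C$ large, and apply \eqref{gauss} with $z=1/|x|$. For $j\in J$,
$$\int e^{-|x-w|^2/|x|}a(w)\,dw=e^{-|x|}\Big(4^N\int e^{2x\cdot w/|x|}\phi(w)\,dw+O(|x|^{-1})\Big)\gtrsim e^{-|x|}.$$
For $j\notin J$, integrating only over $B(x,|x|^{1/2})$ shows that the corresponding factor is $\gtrsim|x|^{n/2-n/p_j}$.

On the other hand, $\A_t(\vec f)(x)=0$ for $t<t_0:=\sqrt\nu\,(|x|-1)$. So the right-hand side of \eqref{gauss} is at most
$$\Sph(\vec f)(x)\int_{t_0}^\infty e^{-t^2/|x|}t^{mn-1}dt\lesssim e^{-\nu|x|}|x|^{mn-1}\Sph(\vec f)(x).$$
It follows that
$$\Sph(\vec f)(x)\gtrsim|x|^{1-mn+\sum_{j\notin J}(n/2-n/p_j)}=|x|^{-n/p+1-n\Gamma},\qquad C\le|x|\le R.$$
If $\Gamma<1/n$, then $\|\Sph(\vec f)\|_{L^{p,\infty}}\gtrsim R^{1-n\Gamma}$. If $\Gamma=1/n$, then $\|\Sph(\vec f)\|_{L^p}\gtrsim(\log R)^{1/p}$, and $1/p>\sum_{j\notin J}1/p_j$. In both cases, comparison with \eqref{inputs} as $R\to\infty$ proves the proposition.

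\appendix

\section{An obstruction for $m\ge4$}

The hypothesis $\Theta\le1$ was used in H\"older's inequality in $\tau$, through \eqref{holder}. When it fails, a single value of $\tau$ can dominate the integral in \eqref{factor}. The example below adapts the lattice construction of Luc\`a and Rogers \cite{LR} for the Schr\"odinger maximal function.

\begin{proposition}
Let $m>3+4/n$ and $p_2=\dots=p_m=2$. Choose $p_1$ in the nonempty range
$$\frac{(m-1)(n+1)}{2(n+2)}<\frac1{p_1}-1<\frac{m-1}2-\frac1n.$$
Then $\Gamma>1/n$, but \eqref{weak} fails. This applies in particular when $m=4$ and $n\ge5$.
\end{proposition}

\begin{proof}
The upper bound on $1/p_1$ says that $\Gamma>1/n$. Let $K$ be a large integer and $L:=100nK$. By Dirichlet's theorem, for each $x\in[1,2]^n$ there is an integer $1\le\nu\le L^n$ such that every coordinate of $2K\nu x$ is within $1/L$ of an integer. For a fixed $\nu$, such points $x$ form a set of measure $(2/L)^n$. Hence $\nu>2^{-n-1}L^n$ on a set $E\subset[1,2]^n$ with $|E|\ge1/2$.

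For $x\in E$ put $\tau:=2\pi K^2\nu\sim K^{n+2}$. Let $\lambda:=C_1K^{n+2}$, where $C_1$ is a large constant depending on $n$. With $\phi$ and $a$ as in Section \ref{sec3}, set
$$f_1(w):=a(\lambda w),\qquad f_2(w)=\dots=f_m(w):=\sum_{\mathbf k\in\Z^n\cap[-K,K]^n}\phi\big(\lambda(w-\mathbf k/K)\big).$$
Writing $\kappa:=(K/\lambda)^n\sim\lambda^{-n(n+1)/(n+2)}$, we have
$$\|f_1\|_{H^{p_1}}\sim\lambda^{-n/p_1},\qquad\|f_2\|_{L^1}\sim\kappa,\qquad\|f_2\|_{L^2}\sim\kappa^{1/2}.$$

Apply \eqref{gauss} with $z=1-i\tau$. At $w=\mathbf k/K$,
$$\tau(|x-w|^2-|x|^2)=2\pi\nu|\mathbf k|^2-2\pi(2K\nu x)\cdot\mathbf k$$
is within $2\pi/100$ of $2\pi\Z$. On each bump of $f_2$ this phase changes by $O(\tau/\lambda)$, which is small. So each factor with $j\ge2$ has modulus $\gtrsim\kappa$. The factor with $j=1$ has modulus
$$\lambda^{-n}e^{-|x|^2}\big|\widehat a(2\tau x/\lambda)+O(\lambda^{-1})\big|\gtrsim\lambda^{-n},$$
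because $|\widehat a(\xi)|=|\xi|^{2N}|\widehat\phi(\xi)|$ and $1\lesssim|2\tau x/\lambda|\le1$.

The right-hand side of \eqref{gauss} is $O(\Sph(\vec f)(x))$, so $\Sph(\vec f)\gtrsim\lambda^{-n}\kappa^{m-1}$ on $E$. The estimate \eqref{weak} would give $\lambda^{n/p_1-n}\kappa^{(m-1)/2}\lesssim1$. As $K\to\infty$, this contradicts the lower bound on $1/p_1$.
\end{proof}

\end{document}
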